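\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{max}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vp}{\varphi}
\begin{document}
\title{Global existence and grow-up in subcritical Keller-Segel systems\\ with infinite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Cauchy problem in $\R^n$ for
\[
 u_t=\nabla\cdot(D(u)\nabla u)-\nabla\cdot(S(u)\nabla v),\qquad \tau v_t=\Delta v-v+u,\qquad \tau\in\{0,1\},
\]
with bounded initial data which need not be small, integrable or decaying. The functions $D$ and $S$ behave like powers, $S$ grows at most linearly, and $S(u)/D(u)\simeq u^\alpha$ for large $u$.

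\noindent For $n\in\{1,2\}$ we prove that a global classical solution exists in the entire subcritical range $\alpha<\frac2n$. It grows at most polynomially on the line and at most doubly exponentially in the plane. In higher dimensions we obtain global solutions if $\alpha<0$ and $S$ does not decay.

\noindent Unlike in bounded domains, solutions can be unbounded. For the classical parabolic-elliptic system on the line we show that $\|u(t)\|_{L^\infty}\le C(1+t)$, and that the exponent of $t$ cannot be lowered.
\end{abstract}

\section*{Introduction}
We consider the Cauchy problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(D(u)\nabla u)-\nabla\cdot(S(u)\nabla v),\quad & x\in\R^n,\ t>0,\\[1mm]
\tau v_t=\Delta v-v+u, & x\in\R^n,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad \tau v(x,0)=\tau v_0(x), & x\in\R^n,
\end{array}\right.
\end{equation}
where $\tau\in\{0,1\}$. Of the initial data we only require that
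\begin{equation}\label{data}
u_0\ge0 \mbox{ is bounded and uniformly continuous,}\qquad 0\le v_0\in W^{1,\infty}(\R^n).
\end{equation}

In (\ref{0}), cells of density $u$ are attracted by a substance of concentration $v$ which they release. The choice $D\equiv1$, $S(u)=u$ gives the model of Keller and Segel (\cite{KS}), and nonlinear $D$ and $S$ describe crowding (\cite{PH}). The model explains aggregation as an instability of a uniform population. On the whole space, a uniform population and its perturbations have infinite mass, so that (\ref{data}) is the natural class of data for this question.

When the mass is finite, global solvability is governed by the growth of $S/D$. In bounded intervals, all solutions of the classical model are bounded (\cite{OY}). In bounded domains of dimension $n\ge2$, solutions are bounded if $D$ behaves algebraically and $S/D\le Cu^\alpha$ with $\alpha<\frac2n$ (\cite{HW,TW,ISY}), while unbounded solutions exist in balls if $S/D\ge cu^\alpha$ with $\alpha>\frac2n$ (\cite{W10}). For integrable data on $\R^n$, see \cite{SK,BRB}.

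All these boundedness results start from conservation of mass. For data as in (\ref{data}) this gives no information: an aggregate has an unlimited supply of cells, and its attraction increases as it grows. One therefore has to exclude that arbitrarily heavy aggregates form in finite time. As far as we know, this has been open even for the classical model on the real line.

We settle this question for $n\le2$. Throughout, $D,S\in C^2([0,\infty))$ satisfy
\begin{equation}\label{DS}
\begin{array}{l}
K_0(s+1)^{m-1}\le D(s)\le K_1(s+1)^{m-1},\\[1mm]
K_0\,s(s+1)^{\beta-1}\le S(s)\le K_1\,s(s+1)^{\beta-1}
\end{array}\qquad\mbox{for all } s\ge0
\end{equation}
with some $K_0,K_1>0$, $m\in\R$ and $\beta\le1$. The growth exponent of $S/D$ is then
\[
\alpha:=\beta-m+1 .
\]
A solution will be called global if it is classical and nonnegative, and if $u$, $v$ and $\nabla v$ are bounded in $\R^n\times(0,T)$ for each $T>0$. We write $\|\cdot\|_\infty$ for the norm in $L^\infty(\R^n)$.

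\begin{theo}\label{T1}
Let $n\in\{1,2\}$ and $\tau\in\{0,1\}$, and assume (\ref{DS}) with $\beta\le1$ and
\[
\alpha<\frac2n .
\]
Then for all data satisfying (\ref{data}), the problem (\ref{0}) has a global solution. If $n=1$, then for each $\kappa>\frac2{2-\alpha}$ there is $C>0$ such that
\[
\|u(t)\|_\infty\le C(1+t)^\kappa\qquad\mbox{for all } t>0 .
\]
If $n=2$, then there is $C>0$ such that $\|u(t)\|_\infty\le\exp(Ce^{Ct})$ for all $t>0$.
\end{theo}

This covers the classical model on the line, and the planar model with $S(u)=u$ and $D(u)=(u+1)^{m-1}$ for every $m>1$. The value $\alpha=1$ cannot be admitted in the plane, since the classical model has solutions which blow up in finite time (\cite{KoS}). Stronger diffusion can be treated in any dimension.

\begin{theo}\label{T2}
Let $n\ge1$ and $\tau\in\{0,1\}$, and assume (\ref{DS}) with $0\le\beta\le1$ and $\alpha<0$. Then for all data satisfying (\ref{data}), the problem (\ref{0}) has a global solution, and $\|u(t)\|_\infty\le C(1+t)^{\frac{n}{2(1-n\alpha)}}$ for all $t>0$ with some $C>0$.
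\end{theo}

The case $n\ge3$, $0\le\alpha<\frac2n$ remains open, and we do not claim that the above rates are optimal. Some growth does occur, however, and for the simplest model we determine its exponent.

\begin{theo}\label{T3}
Let $n=1$, $\tau=0$, $D\equiv1$ and $S(u)=u$.

\noindent i) There is an absolute constant $C$ such that for all $u_0$ as in (\ref{data}),
\[
\|u(t)\|_\infty\le C(1+\|u_0\|_\infty)^4(1+t)\qquad\mbox{for all } t>0 .
\]
ii) For each $\eps>0$ there exist $c>0$ and a smooth positive $u_0$, tending to zero as $|x|\to\infty$, such that
\[
\|u(t)\|_\infty\ge c(1+t)^{1-\eps}\qquad\mbox{for all } t>0 .
\]
\end{theo}

The closest earlier work is that of Cygan, Karch, Krawczyk and Wakui (\cite{CKKW}) on the classical system with $\tau=0$. They construct local solutions in uniformly local spaces, and show that constants smaller than $1$ are stable and larger ones unstable. The constant $1$ is treated in \cite{MWY}. Global existence for large non-integrable data is known for models with a logistic source, under suitable conditions on the parameters; see \cite{SS,NZ,HSZ} for linear diffusion and \cite{H} for porous medium diffusion. Such a source removes mass locally, and (\ref{0}) has no term of this kind. Grow-up from non-integrable radial data is known for the supercritical system without signal decay in dimensions $n\ge10$ (\cite{NS}), where it is tied to a singular steady state.

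Our proofs of Theorems \ref{T1} and \ref{T2} follow a length $\rho(t)$ above which the averages of $u$ remain of their initial size. In Section \ref{S2} we bound $u$ and $v$ in terms of $\rho$, using a De Giorgi lemma proved in the appendix. The energy which can be released per unit mass turns out to be at most of order $\rho$ on the line and $\rho^2\ln\rho$ in the plane. In Section \ref{S3} we show that this quantity also limits the growth rate of $\rho^2$. In the plane, the resulting differential equation just admits global solutions.

Energy estimates with weights whose width depends on the size of the solution are familiar from the work of Zelik (\cite{Z}) and Pennant and Zelik (\cite{PZ}). Bounding displacement by dissipated energy is also the basis of the coarsening estimates of Kohn and Otto (\cite{KO}). In those problems the energy is bounded below, whereas here its lower bound depends on the length that is to be estimated. Theorem \ref{T3} is proved by different arguments in Section \ref{S4}.

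\section{Local existence}
Let $\Gamma_r$ be the heat kernel and $\K:=\int_0^\infty e^{-r}\Gamma_r\,dr$. The bounded solution of the second equation in (\ref{0}) is
\begin{equation}\label{v}
v(t)=\K*u(t)\quad(\tau=0),\qquad
v(t)=e^{-t}\Gamma_t*v_0+\int_0^te^{-r}\Gamma_r*u(t-r)\,dr\quad(\tau=1).
\end{equation}

\begin{lem}\label{loc}
Assume (\ref{data}) and (\ref{DS}). Then (\ref{0}) has a nonnegative classical solution on an interval $[0,\tm)$ with the following properties. For $0<t_0<T<\tm$, the functions $u,v,\nabla v$ are bounded in $\R^n\times(0,T]$, and $u_t,v_t,\nabla u,\nabla^2u,\nabla^2v$ are bounded in $\R^n\times[t_0,T]$. If $u_0\not\equiv0$, then $u>0$ for $t>0$. Finally,
\begin{equation}\label{ext}
\tm<\infty\quad\mbox{implies}\quad\limsup_{t\nearrow\tm}\|u(t)\|_\infty=\infty .
\end{equation}
\end{lem}

\begin{proof}
Let $X$ consist of all continuous $f$ on $\R^n\times[0,T]$ with $0\le f\le\|u_0\|_\infty+1$, equipped with locally uniform convergence. For $f\in X$, define $v$ by (\ref{v}) with $f$ in place of $u$. Let $u$ be the bounded weak solution of
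\[
u_t=\nabla\cdot\Big(D(f)\nabla u-u\,\frac{S(f)}f\nabla v\Big),\qquad u(0)=u_0 .
\]
This linear equation is uniformly parabolic and has a bounded drift, with constants independent of $f$. By the theory in \cite[Ch.~III]{LSU}, the map $f\mapsto u$ is continuous with equicontinuous range. It maps $X$ into itself if $T$ is small in terms of $\|u_0\|_\infty$ and $\|v_0\|_{W^{1,\infty}}$. The Schauder-Tychonoff theorem gives a fixed point.

The derivative bounds follow from interior H\"older and Schauder estimates, which are invariant under translations. Positivity follows from the strong maximum principle. By (\ref{v}), $v$ stays bounded in $W^{1,\infty}$ as long as $u$ is bounded, so repeating the construction gives (\ref{ext}).
\end{proof}

In Sections \ref{S2} and \ref{S3} we assume $\beta\le1$, $\alpha<\frac2n$ and $u_0\not\equiv0$. After a small shift in time, the positivity and the derivative bounds hold up to $t=0$. We fix $A\ge1$ such that $u\le A$ and $v+|\nabla v|\le A$ at $t=0$. The constants $c,C>0$ may depend on $n,D,S$ and $A$. Integrals without a specified domain are taken over $\R^n$.

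For $R\ge8$ and $z\in\R^n$ we put
\[
\vp_{R,z}(x):=c_nR^{-n}\exp\Big(-\sqrt{1+R^{-2}|x-z|^2}\Big),\qquad [f]_R:=\sup_{z\in\R^n}\int\vp_{R,z}f ,
\]
where $c_n$ is chosen such that $\int\vp_{R,z}=1$. Then $\vp=\vp_{R,z}$ satisfies
\begin{equation}\label{phi}
|\nabla\vp|\le R^{-1}\vp\qquad\mbox{and}\qquad\vp(x+y)\le e^{|y|/R}\vp(x).
\end{equation}
In particular, $\vp$ varies by a bounded factor on each cube of side at most $R$. Decomposing $\R^n$ into cubes, we thus find for $f\ge0$ that
\begin{equation}\label{av}
\int_{B_R(z)}f\le CR^n[f]_R\qquad\mbox{and}\qquad[f]_R\le C[f]_r\quad\mbox{if } 8\le r\le R .
\end{equation}

\section{Pointwise bounds in terms of averages}\label{S2}
Let
\[
g(s):=\int_1^s\frac{D(\xi)}{S(\xi)}\,d\xi,\qquad G(s):=\int_1^sg(\xi)\,d\xi\ge0,\qquad \mu:=g(u)-v .
\]
The first equation in (\ref{0}) then reads $u_t=\nabla\cdot(S(u)\nabla\mu)$. By (\ref{DS}), $g'(s)$ is comparable to $(s+1)^{1-\alpha}/s$. Hence
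\begin{equation}\label{g}
Sg^2\le C\ \mbox{ on } (0,1],\qquad
g(s)\le\left\{\begin{array}{ll}Cs^{1-\alpha}&\mbox{if }\alpha<1,\\ C\ln s&\mbox{if }\alpha\ge1,\end{array}\right.\quad\mbox{for } s\ge1 .
\end{equation}
We shall also need the function
\[
w:=\big(e^{|\cdot|/8}|\nabla\K|\big)*|\nabla v|\quad\mbox{if }\tau=0,\qquad w:=0\quad\mbox{if }\tau=1 .
\]
It satisfies $w\le\K_2*u$, where $\K_2:=(e^{|\cdot|/8}|\nabla\K|)*|\nabla\K|$. Since $|\nabla\K(x)|\le C|x|^{1-n}e^{-3|x|/4}$, the function $e^{|x|/8}\K_2$ is integrable in every dimension, and
\begin{equation}\label{K2}
\K_2(x)\le Ce^{-|x|/2}\quad(n=1),\qquad \K_2(x)\le C\Big(1+\ln_+\frac1{|x|}\Big)e^{-|x|/2}\quad(n=2).
\end{equation}

In this section we fix $t<\tm$ and $\rho\ge8$, and suppose that
\begin{equation}\label{H}
[u(s)]_\rho\le M\qquad\mbox{for all } s\in[0,t].
\end{equation}
Constants may also depend on $M$, but not on $t$ or $\rho$. We abbreviate
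\[
U:=\max\Big\{4A,\ \sup_{s\le t}\|u(s)\|_\infty\Big\},\qquad B:=1+\sup_{s\le t}\|\nabla v(s)\|_\infty .
\]

\begin{lem}\label{UB}
If (\ref{H}) holds, then $U^{1-\alpha+\frac1n}\le CB\rho$.
\end{lem}

\begin{proof}
We may assume $U>4A$. Let $L:=\min\{\rho,U^{1-\alpha}/B\}$, and for $z\in\R^n$ put
\[
\hat u(y,s):=U^{-1}u\big(z+Ly,\ L^2U^{1-m}s\big).
\]
Then $0\le\hat u\le1$, $\hat u(\cdot,0)\le\frac14$, and $\hat u_s=\nabla\cdot(a\nabla\hat u-f)$ with
\[
a=U^{1-m}D(u),\qquad f=LU^{-m}S(u)\nabla v .
\]
On the set where $\hat u>\frac14$, (\ref{DS}) gives $c\le a\le C$ and $|f|\le CLBU^{\alpha-1}\le C$. As $L\le\rho$, (\ref{av}) and (\ref{H}) show that
\[
\int_{B_1(0)}\hat u(y,s)\,dy\le\frac{C\rho^n}{UL^n}\qquad\mbox{for all } s .
\]
If the right side were smaller than the number $\eps$ from Lemma \ref{DG}, that lemma would give $u(z,\cdot)\le U/2$ on $[0,t]$ for every $z$. This contradicts the definition of $U$. Therefore $U^{1/n}L\le C\rho$. If $L=\rho$, this means $U\le C$, and the claim follows. Otherwise it is the claim.
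\end{proof}

For $n\le2$ we define
\[
V(\rho):=\rho\quad\mbox{if } n=1,\qquad V(\rho):=\rho^2\ln\rho\quad\mbox{if } n=2 .
\]

\begin{lem}\label{pt}
Assume (\ref{H}).

\noindent i) In every dimension, $U^{\frac1n-\alpha}\le C\rho$.

\noindent ii) If $n=1$, then $U\le C(\kappa)\rho^\kappa$ for each $\kappa>\frac2{2-\alpha}$. If $n=2$, then $U^{1-\alpha}\le C\rho^2$.

\noindent iii) If $n\le2$, then $v+w+g(u)_+\le CV(\rho)$ in $\R^n\times[0,t]$.
\end{lem}

\begin{proof}
By (\ref{v}) we have $B\le CU$, so i) follows from Lemma \ref{UB}.

The mass of $u(s)$ in any unit ball is at most $C\rho^n$. Hence for $s\le t$ and $r>0$,
\[
\|\Gamma_r*u(s)\|_\infty+\sqrt r\,\|\nabla\Gamma_r*u(s)\|_\infty\le C\min\big\{U,\ \rho^n(1+r^{-n/2})\big\}.
\]
We insert this into (\ref{v}). For $n=1$ we obtain
\[
v\le C\rho\qquad\mbox{and}\qquad B\le C(\eta)\,U^\eta\rho^{1-\eta}\quad\mbox{for each }\eta\in(0,1),
\]
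where in the second estimate the minimum was bounded by a weighted geometric mean. Lemma \ref{UB} gives $U^{2-\alpha-\eta}\le C(\eta)\rho^{2-\eta}$, which for small $\eta$ proves ii). For $n=2$, splitting the integrals at $r=1/U$ and $r=\rho^2/U$, respectively, we find
\[
v\le C\rho^2\ln U\qquad\mbox{and}\qquad B\le C\rho\sqrt U .
\]
Again Lemma \ref{UB} gives ii).

In both cases ii) implies $\ln U\le C\ln\rho$, and thus $v\le CV(\rho)$. The same bound for $w$ follows from (\ref{K2}), where for $n=2$ we split the convolution at $|x|=1/U$. Finally, if $\alpha<1$, then $U^{1-\alpha}\le C\rho^n$ by i) for $n=1$ and by ii) for $n=2$. Together with (\ref{g}) and the bound for $\ln U$, this completes the proof of iii).
\end{proof}

\section{Proof of the global existence results}\label{S3}
We begin by localizing the usual Lyapunov functional of the Keller-Segel system (\cite{NSY,GZ,W10}).

\begin{lem}\label{en}
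Let $R\ge8$, $z\in\R^n$, $\vp:=\vp_{R,z}$ and $\D:=\int\vp S(u)|\nabla\mu|^2$. Then for all $t<\tm$,
\begin{equation}\label{mass}
\Big|\frac d{dt}\int\vp u\Big|\le\frac CR\Big(\int\vp u\Big)^{1/2}\D^{1/2}
\end{equation}
and
\begin{equation}\label{energy}
\int_0^t\D\le C+C\int\vp\Big(uv-\frac{v^2}2-G(u)\Big)_+(t)+\frac C{R^2}\int_0^t\!\!\int\vp\Big(S(u)(\mu^2+w^2)+uv\Big).
\end{equation}
\end{lem}

\begin{proof}
We have $\frac d{dt}\int\vp u=-\int S(u)\nabla\mu\cdot\nabla\vp$, and $S(u)\le K_1u$ because $\beta\le1$. So (\ref{mass}) follows from (\ref{phi}) and the Cauchy-Schwarz inequality.

The density $e:=G(u)-uv+\frac12v^2+\frac12|\nabla v|^2$ satisfies
\[
e_t=\nabla\cdot\big(S(u)\mu\nabla\mu+v_t\nabla v\big)-S(u)|\nabla\mu|^2-\tau v_t^2 .
\]
Since $u$ is nonnegative, $|\nabla u|^2\le2\|\nabla^2u\|_\infty u$. With (\ref{g}) this shows that $e$, the flux and the last two terms are bounded on $\R^n\times[0,t]$. We may therefore integrate against $\vp$ and use Young's inequality to get
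\begin{equation}\label{e1}
\frac d{dt}\int\vp e+\frac34\D\le\frac1{R^2}\int\vp S(u)\mu^2-\tau\int\vp v_t^2-\int v_t\nabla v\cdot\nabla\vp .
\end{equation}

If $\tau=1$, the last two terms add up to at most $R^{-2}\int\vp|\nabla v|^2$. Testing the equation for $v$ with $\vp v$ gives
\[
\int_0^t\!\!\int\vp|\nabla v|^2\le A^2+2\int_0^t\!\!\int\vp uv .
\]
If $\tau=0$, then $v_t=\K*u_t$, so that $|v_t|\le|\nabla\K|*(S(u)|\nabla\mu|)$. By Fubini's theorem and (\ref{phi}),
\[
\Big|\int v_t\nabla v\cdot\nabla\vp\Big|\le\frac1R\int\vp S(u)|\nabla\mu|\,w\le\frac14\D+\frac1{R^2}\int\vp S(u)w^2 .
\]
In either case, (\ref{energy}) follows by integrating (\ref{e1}), because $e\le C$ at $t=0$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{main}
Let $n\le2$. There is $\Lambda\ge1$ such that the solution of
\begin{equation}\label{ode}
\rho\rho'=\Lambda V(\rho),\qquad\rho(0)=8,
\end{equation}
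satisfies $[u(t)]_{\rho(t)}\le2A$ for all $t<\tm$.
\end{lem}

\begin{proof}
The solution of (\ref{ode}) is global, namely
\begin{equation}\label{rho}
\rho(t)=8+\Lambda t\quad(n=1),\qquad\rho(t)=\exp\big(e^{\Lambda t}\ln8\big)\quad(n=2).
\end{equation}
The function $t\mapsto[u(t)]_{\rho(t)}$ is continuous, and its initial value is at most $A$. It is thus enough to show, for a suitable $\Lambda$, that
\[
[u(s)]_{\rho(s)}\le2A\ \mbox{ for all } s\le t\qquad\mbox{implies}\qquad[u(t)]_{\rho(t)}\le\tfrac32A .
\]
The constants below do not depend on $\Lambda$ or $t$.

Put $R:=\rho(t)$, fix $z\in\R^n$, and let $\vp$ and $\D$ be as in Lemma \ref{en}. Let $s\le t$. Since $\rho$ increases, (\ref{av}) shows that $\int\vp u(s)\le C$, and that (\ref{H}) holds on $[0,s]$ with radius $\rho(s)$ and $M=CA$. By Lemma \ref{pt} iii), (\ref{g}) and the inequality $S(u)\le K_1u$, at time $s$ we have
\[
\int\vp uv\le CV(\rho(s))\qquad\mbox{and}\qquad\int\vp S(u)(\mu^2+w^2)\le CV(\rho(s))^2 .
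\]
Moreover, (\ref{ode}) gives
\[
\int_0^sV(\rho)^2\le V(\rho(s))\int_0^s\frac{\rho\rho'}\Lambda\le R^2V(\rho(s)).
\]
Hence (\ref{energy}) yields
\begin{equation}\label{diss}
\int_0^s\D\le CV(\rho(s))\qquad\mbox{for all } s\le t .
\end{equation}

We now split $[0,t]$ into the intervals
\[
I_j:=\{s\in[0,t]:\ 2^{-j-1}R<\rho(s)\le2^{-j}R\},
\]
where $j\ge0$ runs over the integers with $2^{-j}R\ge8$. On $I_j$ we have $cV_j\le V(\rho)\le V_j$, where $V_j:=V(2^{-j}R)$. By (\ref{ode}), the length of $I_j$ is at most $C4^{-j}R^2/(\Lambda V_j)$. By (\ref{diss}), $\int_{I_j}\D\le CV_j$. The factors $V_j$ cancel in the Cauchy-Schwarz inequality, and so
\[
\int_0^t\D^{1/2}\le\sum_j\Big(|I_j|\int_{I_j}\D\Big)^{1/2}\le\frac{CR}{\sqrt\Lambda}.
\]
Now (\ref{mass}) gives $\int\vp u(t)\le A+C\Lambda^{-1/2}$, uniformly in $z$. It remains to take $\Lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
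By Lemma \ref{main} and (\ref{av}), condition (\ref{H}) holds for each $t<\tm$, with $\rho=\rho(t)$ from (\ref{rho}) and with $M$ independent of $t$. Lemma \ref{pt} ii) gives the asserted estimates on $(0,\tm)$. Then $\tm=\infty$ by (\ref{ext}).
\end{proof}

If $\alpha<0$, the energy density is bounded below, and the dissipation controls the last term in (\ref{energy}).

\begin{lem}\label{neg}
Let $n\ge1$, $0\le\beta\le1$ and $\alpha<0$. There is $\Lambda\ge8$ such that for each $T<\tm$, with $\rho:=\Lambda\sqrt{1+T}$, we have $[u(t)]_\rho\le2A$ for all $t\le T$.
\end{lem}

\begin{proof}
As before, we assume the bound on $[0,t]$ for some $t\le T$ and improve it at time $t$. Put $\gamma:=1-\alpha>1$ and $q:=2+\beta/\gamma$. We use Lemma \ref{en} with $R:=\lambda\rho$, where $\lambda\ge1$ will be fixed below, and write $E:=\int_0^t\D$. Until then, constants do not depend on $\lambda$, $\Lambda$ or $T$.

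On every cube of side $\rho$, the mean of $u$ is at most some $C_0\ge1$. Hence $\mu\le\mu_0:=g(2C_0)$ on at least half of the cube. Where $\mu>\mu_0$, we have $u>1$ and $0<\mu\le Cu^\gamma$, so that $\mu^{q-2}\le CS(u)$. We apply Poincar\'e's inequality to $(\mu-\mu_0)_+^{q/2}$ on each cube and sum, which gives
\[
\int\vp(\mu-\mu_0)_+^q\le C\rho^2\D .
\]
Since $u^\gamma\le C(1+g(u)_+)\le C(1+(\mu-\mu_0)_++v)$, it follows that
\[
\int\vp u^{\gamma q}\le C\Big(1+\rho^2\D+\int\vp v^q\Big).
\]
By (\ref{phi}) we have $\Gamma_r*\vp\le Ce^{r/2}\vp$ and $\K_2*\vp\le C\vp$. Thus (\ref{v}) and Jensen's inequality show that
\[
\int_0^t\!\!\int\vp(v^q+w^q)\le C+C\int_0^t\!\!\int\vp u^q .
\]
As $\gamma>1$, Young's inequality allows us to combine the last two estimates into
\[
\int_0^t\!\!\int\vp\big(u^{\gamma q}+v^q+w^q\big)\le C(1+t+\rho^2E).
\]

Next, $\gamma q=2\gamma+\beta$ and $\frac\beta{\gamma q}+\frac2q=1$, whence
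\[
S(u)(\mu^2+w^2)+uv\le C\big(1+u^{\gamma q}+v^q+w^q\big).
\]
Also $uv-\frac12v^2-G(u)\le\frac12u^2-G(u)\le C$, because $G$ grows like $u^{1+\gamma}$. Since $1+t\le R^2$, (\ref{energy}) becomes $E\le C+C\lambda^{-2}E$. We fix $\lambda$ so large that this implies $E\le C$.

Finally, $\vp_{\rho,z}\le\lambda^n\vp_{R,z}$. Using (\ref{mass}) with the weight $\vp_{\rho,z}$, we obtain
\[
\int\vp_{\rho,z}u(t)\le A+\frac{C\sqrt t}\rho\le A+\frac C\Lambda ,
\]
which is at most $\frac32A$ for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Combine Lemma \ref{neg}, Lemma \ref{pt} i) and (\ref{ext}).
\end{proof}

\section{The growth rate in the classical model on the line}\label{S4}
In this section (\ref{0}) is the equation
\[
u_t=u_{xx}-(uv_x)_x,\qquad v=\K*u,\qquad\K(x)=\tfrac12e^{-|x|}.
\]
It has a global solution by Theorem \ref{T1}, and this solution is unique by Duhamel's formula and Gronwall's lemma. We shall repeatedly use that, for every bounded continuous $u\ge0$ and $v=\K*u$,
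\begin{equation}\label{sigma}
|v_x|\le v\qquad\mbox{and}\qquad uv_x=\sigma_x,\quad\mbox{where } \sigma:=\tfrac12(v^2-v_x^2)\in[0,\tfrac12v^2].
\end{equation}

The upper bound rests on the sup-convolution (cf.~\cite{LL}) of a second primitive of $u-u_0$. At its contact points both $u$ and $v$ are bounded in terms of $u_0$, however large they are elsewhere.

\begin{proof}[Proof of Theorem \ref{T3} i)]
Let $A:=1+\|u_0\|_\infty$ and $P(x,t):=\int_0^t(u-\sigma)(x,s)\,ds$. Then $P(\cdot,t)$ is bounded, and $P_{xx}=u-u_0$ by (\ref{sigma}). For $z\in\R$ put
\[
Z(z,t):=\max_{x\in\R}\Big\{P(x,t)-\tfrac12(x-z)^2\Big\},
\]
and let $\xi$ be a point where the maximum is attained. Then
\[
P(\xi+y,t)+P(\xi-y,t)-2P(\xi,t)\le y^2\qquad\mbox{for all } y\in\R .
\]
This implies $u(\xi,t)\le A$. Since $v=\K*u_0+\K*P-P$ and $\int y^2\K(y)\,dy=2$, it also implies $v(\xi,t)\le A$. Thus $|P_t(\xi,t)|\le A^2$.

The function $Z(z,\cdot)$ is locally Lipschitz, and its derivative equals $P_t(\xi,t)$ wherever it exists. Therefore $|Z|\le A^2t$. In particular $P\le A^2t$ everywhere, and hence
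\[
|P_x(\xi,t)|=|\xi-z|=\sqrt{2P(\xi,t)-2Z(z,t)}\le d:=2A\sqrt t .
\]
Given $x_0$, let $\xi_\pm$ be maximum points for $z=x_0\pm(d+1)$. Then
\[
\int_{x_0-1}^{x_0+1}u(t)\le\int_{\xi_-}^{\xi_+}(u_0+P_{xx})\le A(4d+2)+2d .
\]

With $N:=A^2\sqrt{1+t}$, the masses in unit intervals are thus at most $CN$ on $[0,t]$, and so is $|v_x|$. Let $U$ be the supremum of $u$ over $\R\times[0,t]$. Duhamel's formula on time intervals of length at most $\eta\le1$ gives
\[
U\le A+CN\eta^{-1/2}+CN\eta^{1/2}U .
\]
Taking $\eta$ to be a small multiple of $N^{-2}$, we find $U\le CN^2$.
\end{proof}

For the lower bound we place a heavy spike in a thin background which decays slowly. Fix $\delta\in(0,\frac14)$ and an even integer $k\ge20$. From now on, constants depend only on $\delta$ and $k$, and $a>0$ is small in terms of these two numbers. Let
\[
\omega(x,t):=(1+t+x^2)^{1/2},\qquad Y(t):=a\,\Gamma_t*\omega(\cdot,0)^{-\delta}.
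\]
For $0<\nu<1$, the function $\Gamma_r*\omega(\cdot,s)^{-\nu}$ is comparable to $\omega(\cdot,r+s)^{-\nu}$, uniformly in $r$ and $s$. Moreover $|Y_x|\le\frac\delta2Y$ holds initially and is preserved by the heat flow. Hence
\begin{equation}\label{Y}
ca\omega^{-\delta}\le Y\le Ca\omega^{-\delta},\qquad Y\le a,\qquad|Y_x|\le\tfrac18Y .
\end{equation}

We fix a smooth even probability density $\psi$ supported in $[-1,1]$. We also fix a smooth even $\chi:\R\to[\frac12,1]$ with $\chi(0)=\frac12$, $|\chi'|\le\frac18$ and $\chi(x)=1$ for $|x|\ge10$. Our initial datum is
\[
u_0(x):=a^{-4}\psi(a^{-2}x)+\chi(x)Y(x,0).
\]
To separate the spike from the background, put $\theta(x):=x^k/(1+x^k)$, and let $u_1$ solve
\begin{equation}\label{u1}
u_{1t}=u_{1xx}-(u_1v_x)_x+u_1(u-u_1)-\theta u_1,\qquad u_1(x,0)=a^{-4}\psi(a^{-2}x).
\end{equation}
Here $0$ is a subsolution and $u$ is a supersolution, so $u_1$ is global and $0\le u_1\le u$. By comparison, $u_1$ decays exponentially in $x$ on bounded time intervals.

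Put $u_2:=u-u_1$ and $v_i:=\K*u_i$, and let $\sigma_2$ be associated with $u_2$ as in (\ref{sigma}). All these functions are even in $x$. We have
\begin{equation}\label{u2}
u_{2t}-u_{2xx}=F-u_1u_2-(u_2v_{1x})_x,\qquad\mbox{where } F:=-\sigma_{2xx}+\theta u_1 .
\end{equation}
The exchange term $u_1u_2$ cancels the compression of the background by the spike. Indeed, since $v_{1xx}=v_1-u_1$, equation (\ref{u2}) can be written as
\begin{equation}\label{L}
\mathcal Lu_2:=u_{2t}-u_{2xx}+v_{1x}u_{2x}+v_1u_2=F .
\end{equation}

Let $N(t):=\int u_1$ and $I(t):=\int x^ku_1$. In the next three lemmas we suppose that
\begin{equation}\label{boot}
u_2\le2Y\qquad\mbox{and}\qquad N(t)\ge a^{-1/4}(1+t)^{1/8}\qquad\mbox{for } t\in[0,T].
\end{equation}
Their conclusions hold on $[0,T]$, and neither the constants nor the required smallness of $a$ depend on $T$.

\begin{lem}\label{spike}
We have $I\le CN^{3-k}$. Moreover,
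\begin{equation}\label{tail}
I(t)\le\frac{a^2}{(1+t)^2}\qquad\mbox{and}\qquad\int_y^\infty u_1\le Ca^{1/12}\min\{y^{-3/2},y^{-4}\}\quad\mbox{for all } y>0 .
\end{equation}
\end{lem}

\begin{proof}
By (\ref{boot}) we have $u_2\le2a$ and $|v_{2x}|\le2a$. So (\ref{u1}) gives $N'\le2aN$ and
\[
I'+\tfrac12I\le\int u_1\Big(k^2x^{k-2}+k|x|^{k-1}+(\tfrac34-\theta)x^k\Big)+k\int x^{k-1}u_1v_{1x}.
\]
As long as $I\le N/2$, each of the intervals $[-1,0]$ and $[0,1]$ carries at least the mass $N/4$ of $u_1$. We symmetrize the last integral, and then retain only the pairs with $xy<0$ and $|y|\le1$:
\begin{align*}
\int x^{k-1}u_1v_{1x}&=-\frac14\iint|x^{k-1}-y^{k-1}|\,e^{-|x-y|}u_1(x)u_1(y)\,dx\,dy\\
&\le-cN\int e^{-|x|}|x|^{k-1}u_1 .
\end{align*}
In the inequality for $I'$, the total factor multiplying $u_1$ is thus negative outside a fixed bounded interval. Inside this interval it is at most $k^2x^{k-2}-cN|x|^{k-1}\le CN^{2-k}$, because $N\ge a^{-1/4}$ is large. Hence $I'\le-\frac12I+CN^{3-k}$.

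The function $J:=IN^{k-3}$ therefore satisfies $J'\le-\frac14J+C$ for small $a$. As $J(0)\le1$, we get $J\le C$. This implies $I\le N/4$, so by continuity the argument applies on all of $[0,T]$.

The first inequality in (\ref{tail}) follows from (\ref{boot}), since $k-3\ge17$. For $j\in\{\frac32,4\}$, H\"older's inequality gives
\[
\int|x|^ju_1\le N^{1-j/k}I^{j/k}\le CN^{1-j+2j/k}\le CN^{-1/3}\le Ca^{1/12},
\]
and the second inequality follows.
\end{proof}

\begin{lem}\label{back}
Let $h(t):=\int_0^t\Gamma_r*F(t-r)\,dr$. Then $u_2\le\chi Y+h\le\frac98Y$.
\end{lem}

\begin{proof}
We first need a rough bound for $F$. By Theorem \ref{T3} i), on $[0,t]$ we have $u\le U:=C((1+t)/a)^{16}$. By (\ref{u2}),
\[
|u_{2t}-u_{2xx}|\le U|u_{2x}|+CU^2 .
\]
Duhamel's formula on intervals of length $cU^{-2}$ yields $|u_{2x}|\le CU^2$, and so $|F|\le CU^3$.

Fix $(x,t)$, write $\omega=\omega(x,t)$, and put $\eta:=(a/\omega)^{200}$. The values $r<\eta$ contribute at most $C\sqrt\eta\,U^3\le Ca^2\omega^{-1}$ to $|h|+|h_x|$.

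For $r>\eta$ we treat the two parts of $F$ separately. By (\ref{sigma}), (\ref{Y}) and (\ref{boot}), we have $\sigma_2+|\sigma_{2x}|\le CY^2$. Since $|\Gamma_r''|\le Cr^{-1}\Gamma_{2r}$, it follows for $j\in\{0,1\}$ that
\[
\big|\partial_x^j\Gamma_r*\sigma_{2xx}(t-r)\big|(x)\le Ca^2r^{-1}\omega^{-2\delta}.
\]
For the other part we use
\[
|\partial_x^j\Gamma_r(x-y)|\le C(1+r^{-1})\frac{1+|y|}{\omega(x,r)}\qquad\mbox{and}\qquad\omega\le(1+t-r)^{1/2}\omega(x,r).
\]
As $(1+|y|)\theta(y)\le Cy^k$, (\ref{tail}) shows that
\[
\big|\partial_x^j\Gamma_r*(\theta u_1)(t-r)\big|(x)\le Ca^2(1+r^{-1})(1+t-r)^{-3/2}\omega^{-1}.
\]
Integrating in $r$ and recalling (\ref{Y}), for small $a$ we obtain
\[
|h|+|h_x|\le Ca^2\omega^{-2\delta}\ln\frac\omega a\le\frac18Y .
\]

Consequently $\bar u:=\chi Y+h$ satisfies $\bar u\le\frac98Y$ and $\bar u-|\bar u_x|\ge\frac3{16}Y$. Since $|v_{1x}|\le v_1$,
\[
\mathcal L\bar u-F\ge\tfrac3{16}v_1Y-\chi''Y-2\chi'Y_x .
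\]
The right side is nonnegative, because $v_1\ge cN\ge ca^{-1/4}$ on $[-10,10]$ and $\chi$ is constant elsewhere. As $\bar u=u_2$ at $t=0$, (\ref{L}) and the comparison principle give $u_2\le\bar u$.
\end{proof}

Since $\chi(0)=\frac12$, the background is depleted at the origin. This forces a flow of mass into the spike.

\begin{lem}\label{feed}
We have $N(t)\ge\frac12a^{-2}+ca(1+t)^{(1-\delta)/2}$.
\end{lem}

\begin{proof}
We apply Duhamel's formula to (\ref{u2}) at $x=0$, and insert $u_2(0,t)\le\frac12Y(0,t)+h(0,t)$. The function $h$ cancels. As $1-\chi$ has compact support, we are left with
\begin{equation}\label{duh}
\int_0^t\!\!\int\Gamma_{t-s}u_1u_2\,dy\,ds\ge\frac12Y(0,t)-\frac{Ca}{\sqrt t}+\int_0^t\!\!\int\Gamma_{t-s}'u_2v_{1x}\,dy\,ds .
\end{equation}
For $y>0$ we have $0\le-\Gamma_r'(y)\le Cy(r+y^2)^{-3/2}$. Since $u_1$ is even, we also have
\[
v_{1x}(y)\le\sinh y\int_y^\infty e^{-z}u_1(z)\,dz\le y\int_y^\infty u_1 .
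\]
By (\ref{tail}), (\ref{boot}) and symmetry, the last term in (\ref{duh}) is therefore at least
\[
-Ca^{13/12}\int_0^t\min\{r^{-3/4},r^{-3/2}\}(1+t-r)^{-\delta/2}\,dr\ge-Ca^{13/12}(1+t)^{-\delta/2}.
\]
Put $q:=\int u_1u_2$. In view of (\ref{Y}), there is $t_0\ge1$, independent of $a$, such that
\[
\int_0^t\frac{q(s)}{\sqrt{t-s}}\,ds\ge ca\,t^{-\delta/2}\qquad\mbox{for } t_0\le t\le T .
\]
For $t\ge2t_0$, integration over $(t/2,t)$ gives $\int_0^tq\ge ca\,t^{(1-\delta)/2}$. Finally, by (\ref{u1}) and (\ref{tail}),
\[
N(t)=a^{-2}+\int_0^tq-\int_0^t\!\!\int\theta u_1\ge a^{-2}-a^2+\int_0^tq .
\]
This proves the claim for $t\ge2t_0$. For $t<2t_0$ it suffices that $q\ge0$ and $a$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} ii)]
Suppose that (\ref{boot}) holds on $[0,T]$, which is true for $T=0$. By Lemmas \ref{back} and \ref{feed} and the arithmetic-geometric mean inequality, on this interval we then have
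\[
u_2\le\tfrac98Y\qquad\mbox{and}\qquad N(t)\ge ca^{-1/2}(1+t)^{(1-\delta)/4}\ge2a^{-1/4}(1+t)^{1/8}.
\]

We claim that (\ref{boot}) persists beyond $T$. For $N$ this follows from continuity. For $u_2$, let $C_T$ denote constants which may also depend on $T$ and $a$. On $[0,T+1]$ we have $u_t-u_{xx}+v_xu_x\le C_Tu$, so (\ref{Y}) and comparison give $u\le C_TY$. Hence $u_{2t}-u_{2xx}+v_xu_{2x}\le C_TY$. Another comparison gives $u_2\le(\frac98+C_T(t-T))Y$ for $t$ slightly larger than $T$, which proves the claim. It follows that (\ref{boot}) holds for all $T>0$.

By Lemma \ref{spike}, at least half of the mass of $u_1$ lies in $\{|x|\le CN^{-1+2/k}\}$. Using Lemma \ref{feed}, we conclude that
\[
\|u(t)\|_\infty\ge cN(t)^{2-2/k}\ge ca^2(1+t)^{(1-\delta)(1-1/k)}\qquad\mbox{for all } t>0 .
\]
The exponent exceeds $1-\eps$ if $\delta$ is small and $k$ is large.
\end{proof}

\section{Appendix: A local bound for solutions with small mass}
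The following is a form of De Giorgi's lemma (cf.~\cite[Ch.~II]{LSU}). We give the proof because Lemma \ref{UB} requires that no assumption be made on the coefficients where the solution is small, and that the constant be independent of the time interval.

\begin{lem}\label{DG}
For each $n\ge1$ and $\lambda\ge1$ there is $\eps>0$ with the following property. Let $T>0$, and let $\hat u:\overline{B_1(0)}\times[0,T]\to[0,1]$ be a classical solution of
\[
\hat u_t=\nabla\cdot(a\nabla\hat u-f)
\]
with $\hat u(\cdot,0)\le\frac14$. Suppose that $\lambda^{-1}\le a\le\lambda$ and $|f|\le\lambda$ wherever $\hat u>\frac14$, and that $\int_{B_1(0)}\hat u(t)\le\eps$ for all $t\in[0,T]$. Then $\hat u(0,t)\le\frac12$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
Fix $t_1\in(0,T]$. For $j\ge0$ put
\[
k_j:=\tfrac12-2^{-j-2},\qquad r_j:=\tfrac12+2^{-j-1},\qquad Q_j:=B_{r_j}(0)\times\big((t_1-r_j)_+,t_1\big),
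\]
and let $y_j$ be the measure of $Q_j\cap\{\hat u>k_j\}$. Then $y_0\le4\eps$.

Choose cut-off functions $0\le\zeta_j\le1$ which equal $1$ on $Q_{j+1}$, vanish where $|x|\ge r_j$ or $t\le t_1-r_j$, and satisfy $|\nabla\zeta_j|+|\partial_t\zeta_j|\le C2^j$. Then $z_j:=\zeta_j(\hat u-k_j)_+$ vanishes on the parabolic boundary of $Q_j$. This is also true if $Q_j$ reaches $t=0$, since $\hat u(\cdot,0)\le k_j$. Testing the equation with $\zeta_jz_j$ and using $\hat u\le1$, we obtain
\[
\sup_{t\le t_1}\int z_j^2+\iint_{Q_j}|\nabla z_j|^2\le C4^jy_j ,
\]
where $C$ depends only on $n$ and $\lambda$. By the Gagliardo-Nirenberg inequality,
\[
(k_{j+1}-k_j)^{\frac{2(n+2)}n}\,y_{j+1}\le\iint_{Q_j}z_j^{\frac{2(n+2)}n}\le C(4^jy_j)^{1+\frac2n}.
\]
Thus $y_{j+1}\le C^{j+1}y_j^{1+2/n}$, and so $y_j\to0$ if $\eps$ is small in terms of $n$ and $\lambda$. By continuity, $\hat u(0,t_1)\le\frac12$.
\end{proof}

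\end{document}
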